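\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.75,hcentering]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\omega_d}
\newcommand{\lam}{\lambda_B}
\newcommand{\A}{\mathcal A_2}
\newcommand{\HKS}{\mathcal D}
\newcommand{\sym}{\mathbin\triangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,dx}
\title{\bfseries A short proof of the sharp quantitative\\ Hong--Krahn--Szeg\H{o} inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We give a short proof of the sharp stability theorem of Zhou and Zou for the
Hong--Krahn--Szeg\H{o} inequality. The theorem covers all open sets of finite
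measure in $\R^d$, with modulus $t^{(d+2)/2}$ for $d\ge3$ and $t^2/\log(e/t)$
for $d=2$. Its original proof relies on resolvent stability, barycentric
stability, and a reduction to bounded sets. We replace all three by an
elementary estimate, obtained by applying the classical Saint--Venant
inequality to the union of a set and a ball. The only stability result needed
is the quantitative Faber--Krahn inequality. We also prove optimality by one
construction for all dimensions.
\end{abstract}

\section{Introduction}\label{sec:intro}
Fix $d\ge2$. We write $B_r(c)$ for the open ball in $\R^d$ with center $c$ and
radius $r$, and put $B(c)=B_1(c)$, $B=B(0)$, and $\om=|B|$. The Dirichlet
eigenvalues of an open set $\Omega$ with $0<|\Omega|<\infty$ are
$\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$, and $\lam=\lambda_1(B)$. The
Faber--Krahn inequality and the Hong--Krahn--Szeg\H{o} inequality read
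\begin{equation}\label{eq:classical}
 |\Omega|^{2/d}\lambda_1(\Omega)\ge\om^{2/d}\lam,\qquad
 |\Omega|^{2/d}\lambda_2(\Omega)\ge(2\om)^{2/d}\lam .
\end{equation}
The first is attained by a ball, and the second by two disjoint balls of the
same radius. This paper concerns the stability of the second inequality. The
survey~\cite{BDP} gives the history of both, and~\cite{BLNP,dV} treat the
stability of the higher eigenvalues near these two configurations.

The first inequality has the sharp quantitative form
\begin{equation}\label{eq:FK}
 |\Omega|^{2/d}\lambda_1(\Omega)-\om^{2/d}\lam\ge c_d\,\mathcal A(\Omega)^2,
 \qquad
 \mathcal A(\Omega)=\min_{|B_r(c)|=|\Omega|}\frac{|\Omega\sym B_r(c)|}{|\Omega|},
\end{equation}
valid for all open sets of positive finite measure. It is due to Brasco,
De Philippis and Velichkov~\cite[Main Theorem]{BDPV}; a different proof was
recently given by Guerra, Machado and Ramos~\cite{GMR}.

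For the second inequality, the deficit and the Fraenkel $2$-asymmetry are
\begin{align}
 \HKS(\Omega)&=|\Omega|^{2/d}\lambda_2(\Omega)-(2\om)^{2/d}\lam,\notag\\
 \A(\Omega)&=\inf\left\{\frac{|\Omega\sym(B_r(q_1)\cup B_r(q_2))|}{|\Omega|}:
 2\om r^d=|\Omega|,\ |q_1-q_2|\ge2r\right\}.\label{eq:A2}
\end{align}
Brasco and Pratelli~\cite[Theorem 3.5]{BP} bounded $\HKS$ from below by
$c_d\A^{2(d+1)}$. When \eqref{eq:FK} is inserted in their argument, the exponent
becomes $d+1$~\cite[Theorem 7.51]{BDP}. Finding the best exponent was posed
as~\cite[Open Problem 7.56]{BDP}, and Zhou and Zou~\cite{ZZ} settled the
question. Their modulus is defined on $[0,2]$ by $\Phi_d(0)=0$ and
\[
 \Phi_d(a)=\begin{cases}a^2/\log(e/a),&d=2,\\ a^{(d+2)/2},&d\ge3.\end{cases}
\]
Our purpose is to give a simpler proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ZZ}}]\label{thm:main}
Let $d\ge2$. There is a constant $c_d>0$ such that
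\[
 \HKS(\Omega)\ge c_d\,\Phi_d(\A(\Omega))
\]
for all open sets $\Omega\subset\R^d$ of positive finite measure.
\end{theorem}

We also reprove the companion result that $\Phi_d$ cannot be improved.

\begin{theorem}[{\cite[Theorem 1.2]{ZZ}}]\label{thm:sharp}
Let $d\ge2$. For each small $\eps>0$ there is a smooth bounded open set
$\Omega_\eps$, with exactly two components, congruent to each other, such that
$\A(\Omega_\eps)\asymp\eps$ and $\HKS(\Omega_\eps)\asymp\Phi_d(\eps)$. The
implied constants depend only on $d$.
\end{theorem}

We now describe the argument and its relation to earlier work. As
in~\cite{BP}, a set with deficit $s$ contains two disjoint pieces, each within
$O(\sqrt s)$ of a ball in measure. This is the only use of~\eqref{eq:FK}. The
problem is to bound the depth $\tau$ to which the two balls overlap. Measuring
the overlap by its volume gives $\tau^{(d+1)/2}\le C\sqrt s$, hence the exponent
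$d+1$. The idea of Zhou and Zou, which we keep, is to pass to torsion functions
by the Kohler--Jobin inequality and to measure the overlap by a capacity. This
requires gradient and $L^2$ estimates for the torsion functions, and most of the
machinery in~\cite{ZZ} serves to obtain them. There the pieces are cut down to
bounded sets by an iteration and recentered at their barycenters. The estimates
are then drawn from the barycentric stability theorem~\cite[Theorem 4.3]{BDPV}
and from the resolvent theorem of Allen, Kriventsov and Neumayer~\cite{AKN},
which has its own free boundary theory.

The new observation is that none of this is needed. Only the amount by which the
torsion function falls \emph{below} that of the ball matters, and
Lemma~\ref{lem:key} estimates this amount directly. The lemma holds for any
center and for unbounded sets. It uses just the classical Saint--Venant
inequality, one integration by parts, and the Sobolev inequality. Its first step
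is in the spirit of Bucur, Lamboley, Nahon and Prunier~\cite[Section 3]{BLNP},
who compare a set with a ball through the minimum of the two torsion functions.
The overlap is then bounded in Proposition~\ref{prop:overlap}, a variant
of~\cite[Proposition 2.5]{ZZ}. We use the same truncation, but integration along
segments takes the place of the extension and averaging arguments.

The examples for Theorem~\ref{thm:sharp} have the overlapping-ball geometry
of~\cite[Example 3.4]{BP}, and the logarithmic profile in the plane comes
from~\cite{ZZ}. We flatten each ball by subtracting a cutoff function from its
eigenfunction, which treats all dimensions together.

Section~\ref{sec:prelim} contains the auxiliary estimates, and the two theorems
are deduced in Section~\ref{sec:proofs}. Throughout, $c_d$ and $C$ are positive
constants that depend only on $d$ and may change from line to line.

\section{Preliminary results}\label{sec:prelim}
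Let $E$ be open with $0<|E|<\infty$. It is convenient to normalize the torsion
function $w_E\in H^1_0(E)$ by $-\Delta w_E=d$. We extend it by zero, so that
$w_E\ge0$ on $\R^d$ and $w_E\le w_F$ whenever $E\subset F$. Set
\begin{equation}\label{eq:T}
 T(E)=d\int w_E\dd=\max_{f\in H^1_0(E)}\int\bigl(2d\,f-|\nabla f|^2\bigr)\dd .
\end{equation}
The maximum is attained at $w_E$, and $T$ is $d^2$ times the usual torsional
rigidity. For the unit ball,
\[
 w_B(x)=\tfrac12(1-|x|^2)_+,\qquad T(B)=\frac{d\,\om}{d+2}.
\]

We recall the Saint--Venant inequality and the Kohler--Jobin
inequality~\cite{KJ}. Both are stated in this generality
in~\cite[(2.5)--(2.6)]{BDPV}.

\begin{lemma}\label{lem:classical}
Every open set $E\subset\R^d$ of positive finite measure satisfies
\begin{align}
 T(E)&\le T(B)\,(|E|/\om)^{(d+2)/d},\label{eq:SV}\\
 T(E)&\ge T(B)\,(\lam/\lambda_1(E))^{(d+2)/2}.\label{eq:KJ}
\end{align}
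\end{lemma}

The next lemma is the main step. The ball in it need not be optimal for $E$ in
any sense, and by translation it may be replaced by any $B(c)$.

\begin{lemma}\label{lem:key}
Let $E$ be open, with $T(E)\ge T(B)$ and $|E|=\om+\sigma$, where
$0\le\sigma\le1$. Then $\varphi=(w_B-w_E)_+$ satisfies
\begin{equation}\label{eq:key}
 \int_E|\nabla\varphi|^2\dd+\int_{\R^d}\varphi^2\dd
 \le C\bigl(\sigma+|E\setminus B|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $m=|E\setminus B|\le\om+1$ and $S=\sigma+m^2$. By \eqref{eq:SV} and Taylor's
formula,
\[
 T(E\cup B)-T(E)\le T(B)\bigl[(1+m/\om)^{(d+2)/d}-1\bigr]\le m+Cm^2 .
\]
We bound the left side from below in two ways. Note that $\varphi\in H^1_0(B)$.
Testing \eqref{eq:T} with $w_E+\varphi\in H^1_0(E\cup B)$ and using
$d\int\varphi=\int\nabla w_B\cdot\nabla\varphi$, we get
\[
 T(E\cup B)-T(E)\ge2\int\nabla(w_B-w_E)\cdot\nabla\varphi\dd-\int|\nabla\varphi|^2\dd
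 =\int|\nabla\varphi|^2\dd .
\]
Also $w_E+\varphi=\max\{w_E,w_B\}\le w_{E\cup B}$, so
$T(E\cup B)-T(E)\ge d\int\varphi$. Therefore
\begin{equation}\label{eq:union}
 \int|\nabla\varphi|^2\dd\le m+Cm^2,\qquad \|\varphi\|_1\le Cm .
\end{equation}

The linear term in the first bound is accounted for by the set $H=B\setminus E$,
which has measure $m-\sigma$. Almost everywhere on $H$ we have $\varphi=w_B$,
and hence
\begin{equation}\label{eq:onH}
 \nabla\varphi=-x,\qquad |x|^2=1-2\varphi .
\end{equation}
Write
\[
 G=\|\nabla\varphi\|_{L^2(E)},\qquad N=\|\varphi\|_2,\qquad I=\int_H\varphi\dd .
\]
By \eqref{eq:onH}, $\int_H|\nabla\varphi|^2=m-\sigma-2I$. Subtracting this from
\eqref{eq:union} gives
\[
 G^2\le CS+2I .
\]
Next, the identity $\int_B\operatorname{div}(x\varphi^2)\dd=0$ and
\eqref{eq:onH} give
\[
 \frac d2N^2=\int_H\varphi(1-2\varphi)\dd-\int_{B\cap E}\varphi\,x\cdot\nabla\varphi\dd
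 \ge I-2N^2-NG .
\]
Thus $I\le CN^2+G^2/4$, and the last two estimates combine to
\begin{equation}\label{eq:GI}
 G^2+I\le C(S+N^2).
\end{equation}

It remains to show that $N^2\le CS$. Let $q=2d/(d-1)$. Apply the $W^{1,1}$
Sobolev inequality to $\varphi^2$, and recall that $|\nabla\varphi|\le1$ on $H$:
\[
 \|\varphi\|_q^2\le C\int\varphi|\nabla\varphi|\dd\le C(NG+I)\le C(S+N^2).
\]
Since $\|\varphi\|_1^2\le CS$ by \eqref{eq:union}, H\"older's inequality yields
\[
 N^2\le\|\varphi\|_1^{2/(d+1)}\|\varphi\|_q^{2d/(d+1)}
 \le CS^{1/(d+1)}(S+N^2)^{d/(d+1)} .
\]
This forces $N^2\le CS$, and \eqref{eq:GI} completes the proof.
\end{proof}

For two disjoint sets, the left side of \eqref{eq:key} controls how far the two
balls can penetrate each other.

\begin{proposition}\label{prop:overlap}
Let $E_1,E_2$ be disjoint open sets of positive finite measure, let
$c_1,c_2\in\R^d$, and put $\varphi_i=(w_{B(c_i)}-w_{E_i})_+$ and
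$\tau=(1-|c_1-c_2|/2)_+$. Then
\[
 \Phi_d(\tau)\le C\sum_{i=1}^2
 \left[\int_{E_i}|\nabla\varphi_i|^2\dd+\int_{\R^d}\varphi_i^2\dd\right].
\]
\end{proposition}

\begin{proof}
Call the sum $S$. We may assume that $\tau>0$ and $c_1=(1-\tau)e_1=-c_2$. Set
\[
 t=\tau/8,\qquad U_i=\{w_{B(c_i)}>t\},\qquad \psi_i=\min\{\varphi_i,t\}\in H^1(\R^d).
\]
Almost everywhere on $U_i\setminus E_i$ we have $\psi_i=t$, and so
$\nabla\psi_i=0$. As $E_1\cap E_2=\varnothing$, it follows that
\begin{equation}\label{eq:psi}
 \|\psi_i\|_{H^1(U_i)}^2\le S,\qquad
 \psi_1+\psi_2\ge t\quad\text{a.e. in }U_1\cap U_2 .
\end{equation}

Let $a=\sqrt\tau$, and consider the truncated cone
\[
 K=\bigl\{(z,(a+z)y):0\le z\le\tfrac14,\ y\in\R^{d-1},\ |y|<\tfrac12\bigr\},
\]
whose base $\Sigma=K\cap\{x_1=0\}$ is a disk of radius $a/2$. For $x\in K$,
\[
 1-|x-c_1|^2=(\tau+z)(2-\tau-z)-(a+z)^2|y|^2
 >\tfrac34(\tau+z)-\tfrac12(\tau+z^2)\ge2t .
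\]
Hence $K\subset U_1$ and $-K\subset U_2$. In particular, $\Sigma$ lies in the
open set $U_1\cap U_2$, so $\psi_1+\psi_2\ge t$ on $\Sigma$ in the sense of
traces.

For a smooth function $f$, the fundamental theorem of calculus gives
\[
 |f(0,ay)|\le\int_0^{1/4}\bigl(4|f|+2|\nabla f|\bigr)(z,(a+z)y)\,dz .
\]
We average over $y$ and apply the Cauchy--Schwarz inequality. Since
$dx=(a+z)^{d-1}\,dz\,dy$ on $K$, the result is
\[
 \left(\frac1{|\Sigma|}\int_\Sigma|f|\right)^2
 \le C\|f\|_{H^1(K)}^2\int_0^{1/4}\frac{dz}{(a+z)^{d-1}}
 \le C\|f\|_{H^1(K)}^2\,\frac{\tau^2}{\Phi_d(\tau)} .
\]
Here $|\Sigma|$ is the area of $\Sigma$, and we used that the integral in $z$ is
at most $\log(e/\tau)$ if $d=2$ and at most $a^{2-d}$ if $d\ge3$. By density,
the estimate holds for all $f\in H^1(\R^d)$. Applying it to
$f(x)=\psi_1(x)$ and to $f(x)=\psi_2(-x)$, and using \eqref{eq:psi}, we find
$t^2\le CS\tau^2/\Phi_d(\tau)$. This is the claim.
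\end{proof}

The last lemma is needed only for Theorem~\ref{thm:sharp}. It removes a cap of
height $2\eps$ from the ball at cost $\Phi_d(\eps)$.

\begin{lemma}\label{lem:flat}
For each small $\eps>0$ there is a smooth domain
$E\subset B\cap\{x_1>-1+2\eps\}$ with
\[
 |B\setminus E|=o(\eps),\qquad
 |E|^{2/d}\lambda_1(E)-\om^{2/d}\lam\le C\Phi_d(\eps).
\]
\end{lemma}

\begin{proof}
Let $u$ be the positive first eigenfunction of $B$, normalized by $|\nabla u|=1$
on $\partial B$. It is radial and smooth on $\overline B$, and its radial
derivative is negative away from the origin. Rellich's identity~\cite{Rellich}
states that $2\lam\int_Bu^2=\int_{\partial B}|\nabla u|^2=d\,\om$.

Put $\kappa=\Phi_d(\eps)/\eps^2=o(1)$, $a=2\sqrt\eps$, and $\rho=|x+e_1|$. Fix a
smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals $1$ on
$[1,\infty)$. Let $g=\chi(\log\rho/\log a)$ if $d=2$, and $g=\chi(2-\rho/a)$ if
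$d\ge3$. Then $g$ is smooth, $g=1$ for $\rho\le a$, and
\[
 |\nabla g|\le C/a,\qquad \int\bigl(g+|\nabla g|+|\nabla g|^2\bigr)\dd\le C\kappa .
\]
With $M=2\max_{\overline B}|\nabla u|$, define
\[
 E=\{x\in B:u(x)>M\eps g(x)\}.
\]
If $x\in B$ and $x_1\le-1+2\eps$, then $u(x)\le M\eps$ and
$\rho^2\le2(1+x_1)\le a^2$, so $x\notin E$. Moreover,
$\|\eps g\|_{C^1}\le C\sqrt\eps$. Hence $u-M\eps g$ is positive for $|x|\le1/2$,
has negative radial derivative for $1/2\le|x|\le1$, and is nonpositive on
$\partial B$. By the implicit function theorem, $E$ is a smooth star-shaped
domain.

Set $\varphi=\min\{u,M\eps g\}\in H^1_0(B)$ and $m=|B\setminus E|$. On $E$ we
have $\nabla\varphi=M\eps\nabla g$. Almost everywhere on $B\setminus E$ we have
$|x|=1+O(\eps)$ and $\nabla\varphi=\nabla u=-x+O(\eps)$. Therefore
\[
 0=\int_B\operatorname{div}(x\varphi)\dd\le C\eps\kappa-m/2,
\]
that is, $m\le C\eps\kappa=o(\eps)$. The function $f=u-\varphi$ belongs to
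$H^1_0(E)$, and the equation for $u$ gives
\[
 \int\bigl(|\nabla f|^2-\lam f^2\bigr)\dd
 =\int\bigl(|\nabla\varphi|^2-\lam\varphi^2\bigr)\dd
 \le(1+C\eps)m+C\eps^2\kappa .
\]
Since $\lam\int f^2\ge d\,\om/2-C\eps$ and $\eps m\le C\eps^2\kappa$, we obtain
the first of the bounds
\[
 \frac{\lambda_1(E)}{\lam}\le1+\frac{2m}{d\,\om}+C\eps^2\kappa,\qquad
 \left(\frac{|E|}{\om}\right)^{2/d}\le1-\frac{2m}{d\,\om}.
\]
The second holds by concavity. Their product is at most $1+C\Phi_d(\eps)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
We will use that $\Phi_d$ is increasing on $[0,2]$ and that
\begin{equation}\label{eq:doubling}
 \Phi_d(a)\le C_{d,L}\,\Phi_d(a/L)\qquad(0\le a\le2,\ L\ge1).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Rescale $\Omega$ so that $\lambda_2(\Omega)=\lam$. By \eqref{eq:classical},
$|\Omega|=2\om+s$ with $s\ge0$, and $\HKS(\Omega)\ge c_d\min\{s,1\}$. Since
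$\A\le2$, it suffices to prove $\Phi_d(\A(\Omega))\le Cs$ when $s\le1$.

There are disjoint nonempty open sets $E_1,E_2\subset\Omega$ with
$\lambda_1(E_i)\le\lam$; see~\cite[Lemma 3.1]{BP} and~\cite[Lemma 7.49]{BDP}.
Indeed, take orthogonal first and second eigenfunctions $u_1,u_2$. If one of
them changes sign, use the sets where it is positive and negative. Otherwise use
$\{u_1\ne0\}$ and $\{u_2\ne0\}$, which are disjoint by orthogonality.

By \eqref{eq:classical}, $|E_i|\ge\om$, and hence
\[
 \om\le|E_i|\le\om+s,\qquad |\Omega\setminus(E_1\cup E_2)|\le s .
\]
Now \eqref{eq:FK} gives $\mathcal A(E_i)^2\le Cs$. If $c_i$ is the center of an
optimal ball for $E_i$, then
\begin{equation}\label{eq:close}
 |E_i\sym B(c_i)|\le C\sqrt s .
\end{equation}
By \eqref{eq:KJ}, $T(E_i)\ge T(B)$. So Lemma~\ref{lem:key} applies to $E_i$ and
$B(c_i)$, with right side at most $Cs$. Proposition~\ref{prop:overlap} then
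gives
\begin{equation}\label{eq:tau}
 \Phi_d(\tau)\le Cs,\qquad \tau=(1-|c_1-c_2|/2)_+ .
\end{equation}

Define $r$ by $2\om r^d=|\Omega|$, so that $0\le r-1\le Cs$. Move $c_1$ and
$c_2$ apart along a line through them, each by the distance $\tau+r-1$. The new
centers $q_1,q_2$ are admissible in \eqref{eq:A2}, and
$|B_r(q_i)\sym B(c_i)|\le C(\tau+s)$. Together with \eqref{eq:close}, this shows
that
\[
 \A(\Omega)\le C\max\{\sqrt s,\tau\}.
\]
Since $\Phi_d(\sqrt s)\le s$, the theorem follows from \eqref{eq:doubling} and
\eqref{eq:tau}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
\begin{proof}
Take $E$ from Lemma~\ref{lem:flat}, and set
\[
 E_+=E+(1-\eps)e_1\subset\{x_1>\eps\},\qquad \Omega_\eps=E_+\cup(-E_+).
\]
This set is smooth and has two congruent components. Thus
$\lambda_2(\Omega_\eps)=\lambda_1(E)$, and $\HKS(\Omega_\eps)\le C\Phi_d(\eps)$.
The radius in \eqref{eq:A2} is $r=(|E|/\om)^{1/d}=1-o(\eps)$. The competitor
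$B_r(e_1)\cup B_r(-e_1)$ shows that $\A(\Omega_\eps)\le C\eps$.

For the opposite bound we compare second moments, as in~\cite[Lemma 2.7]{ZZ}.
Let $Q=B_r(q_1)\cup B_r(q_2)$ be admissible. If either ball misses
$\Omega_\eps$, then $|Q\sym\Omega_\eps|\ge\om r^d$. If not, $Q$ and
$\Omega_\eps$ both lie in $B_4(0)$. We have $|q_1|^2+|q_2|^2\ge2r^2$, while
$\Omega_\eps$ is covered by the two balls $B(\pm(1-\eps)e_1)$. With
$\beta=d/(d+2)$, it follows that
\begin{align*}
 16\,|Q\sym\Omega_\eps|&\ge\int_Q|x|^2\dd-\int_{\Omega_\eps}|x|^2\dd\\
 &\ge2\om(1+\beta)r^{d+2}-2\om\bigl((1-\eps)^2+\beta\bigr)=4\om\eps+o(\eps).
\end{align*}
So $\A(\Omega_\eps)\ge c_d\eps$ for small $\eps$. Finally,
Theorem~\ref{thm:main} and \eqref{eq:doubling} give
$\HKS(\Omega_\eps)\ge c_d\Phi_d(\eps)$.
\end{proof}

\section*{Declarations}
\noindent\textbf{Generative AI disclosure.}
This paper, including its proofs, was written by an AI system.

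\end{document}
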